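\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\ii}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title[A short proof of the large deviation lower bound for zeta]{A short proof of the lower bound for large deviations of the Riemann zeta function on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arguin and Creighton \cite{AC26} showed that $\log|\zeta(\frac12+\ii t)|$ exceeds $V\sim\alpha\log\log T$ with at least a constant multiple of the Gaussian probability, for every $\alpha>0$. We give a short proof of their theorem, with the same dependence of the constant on $\alpha$. It uses one explicit change of measure and the classical twisted first and second moments of $\zeta$. Random walk barriers, approximations of indicator functions and the twisted fourth moment are not needed.
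\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For $t$ uniform in $[0,T]$, Selberg's Central Limit Theorem \cite{Sel46} says that $\log|\zeta(\frac12+\ii t)|$ is approximately Gaussian with mean $0$ and variance $\frac12\log\log T$. Hagen and Heap \cite{HH26}, confirming a conjecture of Radziwi\l\l\ \cite{Rad11}, have shown that the Gaussian asymptotic for the upper tail persists at all levels $o(\log\log T)$. At levels proportional to $\log\log T$, which govern the moments of $\zeta$, only bounds are known. This paper concerns the lower bound.

\subsection{Main results}
We give a new proof of the following theorem.

\begin{thm}\label{thm: main}
There are absolute constants $c,C>0$ with the following property. If $\alpha>0$ is fixed and $V\sim\alpha\log\log T$, then for all large $T$
\begin{equation}
\frac1T\left|\left\{t\in[0,T]:\log\left|\zeta\left(\tfrac12+\ii t\right)\right|>V\right\}\right|\ge K_\alpha\int_V^\infty\frac{e^{-\frac{y^2}{\log\log T}}}{\sqrt{\log\log T}}\,\rd y,
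\end{equation}
where
\begin{equation}\label{eqn: K}
K_\alpha=c\left(C(1+\alpha^2)\log(2+\alpha)\right)^{-\alpha^2}.
\end{equation}
\end{thm}

Equation \eqref{eqn: K} gives $K_\alpha\gg(C'\alpha^2\log\alpha)^{-\alpha^2}$ as $\alpha\to\infty$, so this is \cite[Theorem 1.1]{AC26} at full strength. It also gives $K_\alpha\gg1$ as $\alpha\to0^+$, with no separate argument. A version slightly off the critical line had been obtained earlier in \cite{AB24}. Upper bounds of the same order in $T$ hold for $0<\alpha<2$ by \cite{AB23}, and for all $\alpha$ under the Riemann Hypothesis by \cite{ABR26}. As in \cite{AC26}, integrating over the level sets recovers the moment bound of Heap and Soundararajan \cite{HS22} for fixed $\alpha$.

\begin{cor}\label{cor: moments}
For fixed $\alpha>0$ and large $T$, we have $\int_0^T|\zeta(\frac12+\ii t)|^{2\alpha}\,\rd t\gg K_\alpha T(\log T)^{\alpha^2}$.
\end{cor}

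The proof in \cite{AC26} conditions on the event that a sequence of prime sums stays between two barriers. That event is cut into small boxes, the indicator function of each box is replaced by a polynomial, and the result is compared with a Steinhaus model and then with a Gaussian one. The Paley-Zygmund inequality is applied with twisted second and fourth moments. We keep three features of that proof: tilting the measure, aiming at a level $V^*$ slightly above $V$, and applying a second moment inequality to a mollified $\zeta$. The conditioning is replaced by a single weight, whose moments all follow from one Euler product calculation.

The components of the weight come from earlier work. Products of truncated exponentials over blocks of primes were used by Harper \cite{Har13} and by Radziwi\l\l\ and Soundararajan \cite{RS15}. Our range of primes, the pairing of a first moment with a second, and the evaluation of both by Rankin's trick and Cauchy's formula follow \cite{HS22}. Localising a prime sum with a band-limited function is an idea from \cite{ABR20}. The closest construction to ours is in \cite[Section 3]{HH26}, where the full prime sum is localised by a Fourier integral of truncated exponentials with a complex parameter. The lower bound there, for $V=o(\log\log T)$, is proved off the critical line and transferred back by subharmonicity.

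What we add is a way of combining these tools in which the distribution of the prime sum is never determined. A localising polynomial $Q$ enters the weight through its sixth power, and also defines the event on which we work. The localisation then follows from the trivial inequality $Q^6\mathbf 1(|Q|<\delta)\le\delta^4Q^2$.

\subsection{Organisation of the proof}
The weight is constructed in Section \ref{sect: weight}. In Section \ref{sect: proof}, Theorem \ref{thm: main} is deduced from Proposition \ref{prop: tilt}, which lists the properties of the tilted measure. These are derived in Section \ref{sect: tilt} from the moment formulae of Proposition \ref{prop: twist}, whose proof is in Appendix \ref{sect: twist}. The only results we quote are Mertens' estimates, the approximation of $\zeta$ by a partial sum of its Dirichlet series, and the twisted second moment of \cite{BCH85}.

\subsection{Notation}
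The symbols $\P$ and $\E$ refer to the uniform distribution of $t$ on $[0,T]$. We abbreviate $\zeta=\zeta(\frac12+\ii t)$ and $L=\log\log T$, and often omit the argument $t$. The proof has one large parameter,
\begin{equation}
R=\lceil R_0(1+\alpha)\rceil,
\end{equation}
where $R_0$ is a sufficiently large absolute constant. Implied constants without subscripts are absolute, and in particular independent of $\alpha$ and $R_0$. We always take $T$ large in terms of $\alpha$, $R_0$ and the rate at which $V/L\to\alpha$. As usual, $\Omega(n)$ counts prime factors with multiplicity, $d_k$ is the $k$-fold divisor function, and $(m,n)$ and $[m,n]$ are the greatest common divisor and least common multiple.

\section{Method of Proof}

\subsection{The prime sums and the weight}\label{sect: weight}
Let $T^*=T^{1/(16000R^2)}$, and let $\mathscr P$ be the set of primes in $(R^5,T^*]$. We partition $\mathscr P$ into the (possibly empty) blocks
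\begin{equation}
\mathscr P_j=\left\{p\in\mathscr P:\ 2^{-j}<\frac{\log p}{\log T^*}\le2^{1-j}\right\},\qquad 1\le j\le J=\lceil 2L\rceil.
\end{equation}
Mertens' estimates give
\begin{equation}\label{eqn: mertens}
\sum_{p\in\mathscr P_j}\frac1p\le1,\qquad v:=\sum_{p\in\mathscr P}\frac1p=L-\log(R^2\log R)+O(1)\le L.
\end{equation}
Write
\begin{equation}
P_j(t)=\sum_{p\in\mathscr P_j}\frac1{p^{\frac12+\ii t}},\qquad P=\sum_{j\le J}P_j,\qquad S=\re P.
\end{equation}
For $z\in\mathbb C$, our substitute for $e^{zP}$ is the Dirichlet polynomial
\begin{equation}
N_z(t)=\prod_{j\le J}\ \sum_{0\le r<\ell_j}\frac{(zP_j(t))^r}{r!},\qquad \ell_j=40R^2j.
\end{equation}
Note that $\overline{N_z(t)}=N_{\bar z}(-t)$. The mollifier is $M=N_{-1}$. The truncation will be harmless on the event
\begin{equation}
G=\{|P_j|\le\ell_j/R\ \text{ for all } j\le J\}.
\end{equation}

We aim for $S$ to be near a level $V^*$, and tilt with the corresponding gradient $\kappa$:
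\begin{equation}
V^*=V+\frac R\alpha+3,\qquad \kappa=\frac{V^*}{v}.
\end{equation}
Since $\kappa\to\alpha$, we may assume $0<\kappa\le 3\alpha/2$. The weight $W$ is defined by
\begin{equation}\label{eqn: W}
Q(t)=\frac1{2\alpha}\int_{-\alpha}^{\alpha}e^{-2\ii uV^*}N_{\ii u}(t)N_{\ii u}(-t)\,\rd u,\qquad W=|N_\kappa|^2Q^6.
\end{equation}
Conjugating the integrand replaces $u$ by $-u$, so $Q$ is real and $W\ge0$. The factor $|N_\kappa|^2$ imitates the exponential tilt $e^{2\kappa S}$, which centres $S$ at $V^*$ but leaves fluctuations of size $\sqrt L$. The role of $Q$ is to confine $S$ to a window whose width does not grow with $T$.

\begin{lem}\label{lem: pointwise}
On the event $G\cap\{|Q|\ge1/R\}$, we have $|M|<\frac14e^{-V}$ and $W\ll e^{2\kappa V^*+3R}$.
\end{lem}

\begin{proof}
If $|x|\le\ell/10$, then
\[
\Big|e^{-x}\sum_{r\ge\ell}\frac{x^r}{r!}\Big|\le e^{|x|}\sum_{r\ge0}e^{r-\ell}\frac{|x|^r}{r!}=e^{(1+e)|x|-\ell}\le e^{-\ell/2}.
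\]
Taking $x=zP_j$, $\ell=\ell_j$ and multiplying over $j$, we find that on $G$
\begin{equation}\label{eqn: taylor}
N_z(\pm t)=e^{zP(\pm t)}\left(1+O(e^{-R})\right),\qquad |z|\le R/10.
\end{equation}
Since $P(t)+P(-t)=2S$, it follows that on $G$
\[
Q=\frac1{2\alpha}\int_{-\alpha}^\alpha e^{2\ii u(S-V^*)}\,\rd u+O(e^{-R})=\frac{\sin(2\alpha(S-V^*))}{2\alpha(S-V^*)}+O(e^{-R}).
\]
The error is at most $1/(2R)$. Thus $|Q|\le2$, and $|Q|\ge1/R$ forces $|S-V^*|\le R/\alpha$. Equation \eqref{eqn: taylor} now gives $|M|\le2e^{-S}\le2e^{-V-3}<\frac14e^{-V}$ and $W\ll e^{2\kappa S}\le e^{2\kappa V^*+3R}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}\label{sect: proof}
Define the tilted expectation by $\tE[X]=\E[XW]/\E[W]$, and let $\tP$ be the associated probability. Section \ref{sect: tilt} establishes the following estimates.

\begin{prop}\label{prop: tilt}
The weight in Equation \eqref{eqn: W} satisfies
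\begin{gather}
\E[W]\asymp\frac{e^{\kappa^2v}}{\alpha\sqrt v},\label{eqn: mass}\\
\tE[\zeta M]=1+O(1/R),\qquad \tE\left[|\zeta M|^2\right]\ll R^3,\label{eqn: moments}\\
\tP(G^c)\ll e^{-R},\qquad \tP(|Q|<1/R)\ll R^{-4}.\label{eqn: bad}
\end{gather}
\end{prop}

By Equation \eqref{eqn: moments} we have $\tE[|\zeta M|]\ge1/2$. The Cauchy-Schwarz inequality then gives
\[
\frac1{16}\le\left(\tE\left[|\zeta M|\,\mathbf 1(|\zeta M|\ge\tfrac14)\right]\right)^2\ll R^3\,\tP\left(|\zeta M|\ge\tfrac14\right).
\]
The two probabilities in Equation \eqref{eqn: bad} are $O(R^{-4})$. So, if $R_0$ is large enough, the event
\[
\mathcal E=\{|\zeta M|\ge\tfrac14\}\cap G\cap\{|Q|\ge1/R\}
\]
has $\tP(\mathcal E)\gg R^{-3}$. On $\mathcal E$, Lemma \ref{lem: pointwise} shows that $|\zeta|>e^V$, and it also bounds $W$. Undoing the tilt, and using $\kappa^2v-2\kappa V^*=-V^{*2}/v$, we obtain
\begin{equation}\label{eqn: untilt}
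\P(\log|\zeta|>V)\ge\P(\mathcal E)\ge\frac{\tP(\mathcal E)\,\E[W]}{\sup_{\mathcal E}W}\gg e^{-4R}\,\frac{e^{-V^{*2}/v}}{\alpha\sqrt L}.
\end{equation}

It remains to compare this with the Gaussian tail. As $T\to\infty$, the differences $V^*-V$ and $L-v$ stay bounded and $V/L\to\alpha$. Hence, by Equation \eqref{eqn: mertens},
\[
\frac{V^{*2}}v-\frac{V^2}L=\alpha^2(L-v)+2\alpha(V^*-V)+o(1)=\alpha^2\log(R^2\log R)+O(\alpha^2+R).
\]
We also have
\begin{equation}\label{eqn: tail}
\int_V^\infty\frac{e^{-y^2/L}}{\sqrt L}\,\rd y\sim\frac{e^{-V^2/L}}{2\alpha\sqrt L}.
\end{equation}
Equation \eqref{eqn: untilt} therefore gives the theorem with the constant $e^{-O(\alpha^2+R)}(R^2\log R)^{-\alpha^2}$. Once $R_0$ is fixed, $R\ll1+\alpha^2$ and $R^2\log R\ll(1+\alpha^2)\log(2+\alpha)$, which yields Equation \eqref{eqn: K}.\qed

\begin{proof}[Proof of Corollary \ref{cor: moments}]
The argument above is uniform for $\alpha L\le V\le\alpha L+\sqrt L$. By Equation \eqref{eqn: tail},
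\[
\E\left[|\zeta|^{2\alpha}\right]=2\alpha\int_{\mathbb R}e^{2\alpha V}\P(\log|\zeta|>V)\,\rd V\gg\frac{K_\alpha e^{\alpha^2L}}{\sqrt L}\int_0^{\sqrt L}e^{-x^2/L}\,\rd x\gg K_\alpha e^{\alpha^2L}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop: tilt}}\label{sect: tilt}

\subsection{Twisted moments for truncated exponentials}
Expanding $W$ produces polynomials of the following shape.

\begin{df}
A Dirichlet polynomial is admissible with exponent $z$ if it equals $N_{z_1}\cdots N_{z_k}$, where $k\le8$, $z_1+\dots+z_k=z$ and $|z_1|+\dots+|z_k|\le R$.
\end{df}

To detect the complement of $G$, put $H_j=(RP_j)^{\ell_j}/\ell_j!$. Since $\ell!\le\ell^\ell$, we have
\begin{equation}\label{eqn: H}
\mathbf 1(G^c)\le\sum_{j\le J}|H_j|^2.
\end{equation}
The next proposition is proved in Appendix \ref{sect: twist}. Its important feature is that the errors are relative to the main terms, even when $z$ and $w$ are complex.

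\begin{prop}\label{prop: twist}
Let $F(t)=A(t)B(-t)$, where $A$ and $B$ are admissible with exponents $z$ and $w$. Uniformly in $A$ and $B$,
\begin{align}
\E[F]&=e^{zwv}\left(1+O(1/R)\right),\label{eqn: 0}\\
\E[\zeta F]&=e^{(z+1)wv}\left(1+O(1/R)\right),\label{eqn: 1}\\
\left|\E\left[|\zeta|^2F\right]\right|&\ll R^3\,\big|e^{(z+1)(w+1)v}\big|,\label{eqn: 2}\\
\sum_{j\le J}\left|\E\left[|H_j|^2F\right]\right|&\ll e^{-R}\,|e^{zwv}|.\label{eqn: 3}
\end{align}
\end{prop}

\subsection{Estimating tilted expectations}
Let $r\in\{2,6\}$. For $\mathbf u\in[-\alpha,\alpha]^r$, set
\[
U=u_1+\dots+u_r,\qquad z=\kappa+\ii U,\qquad A_{\mathbf u}=N_\kappa N_{\ii u_1}\cdots N_{\ii u_r}.
\]
From the definition of $Q$,
\begin{equation}\label{eqn: expand}
|N_\kappa|^2Q^r=\frac1{(2\alpha)^r}\int_{[-\alpha,\alpha]^r}e^{-2\ii UV^*}A_{\mathbf u}(t)A_{\mathbf u}(-t)\,\rd\mathbf u.
\end{equation}
As $\kappa+6\alpha+1\le R$, the polynomials $A_{\mathbf u}$ and $MA_{\mathbf u}$ are admissible with exponents $z$ and $z-1$. We take $(A,B)$ to be $(A_{\mathbf u},A_{\mathbf u})$ in Equations \eqref{eqn: 0} and \eqref{eqn: 3}, $(MA_{\mathbf u},A_{\mathbf u})$ in Equation \eqref{eqn: 1}, and $(MA_{\mathbf u},MA_{\mathbf u})$ in Equation \eqref{eqn: 2}. In all four cases the exponential on the right is $e^{z^2v}$. Because $\kappa v=V^*$, its phase cancels the one in Equation \eqref{eqn: expand}:
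\[
e^{-2\ii UV^*}e^{z^2v}=e^{(\kappa^2-U^2)v}=|e^{z^2v}|.
\]
The main terms are thus positive, and the relative errors survive the integration in $\mathbf u$. Writing
\[
Z_r=\frac1{(2\alpha)^r}\int_{[-\alpha,\alpha]^r}e^{(\kappa^2-U^2)v}\,\rd\mathbf u,
\]
and using Equation \eqref{eqn: H} for the last estimate, we get
\begin{equation}\label{eqn: four}
\begin{aligned}
\E\left[|N_\kappa|^2Q^r\right]&=Z_r(1+O(1/R)),&\qquad \E[\zeta MW]&=Z_6(1+O(1/R)),\\
\E\left[|\zeta M|^2W\right]&\ll R^3Z_6,& \E[\mathbf 1(G^c)W]&\ll e^{-R}Z_6.
\end{aligned}
\end{equation}

Let $f_r$ be the density of a sum of $r$ independent uniform variables on $[-1,1]$. It is bounded, continuous and positive at $0$, so as $T\to\infty$
\[
Z_r=e^{\kappa^2v}\int_{\mathbb R}e^{-\alpha^2vx^2}f_r(x)\,\rd x\sim\sqrt\pi f_r(0)\,\frac{e^{\kappa^2v}}{\alpha\sqrt v}.
\]
With Equation \eqref{eqn: four}, this proves Equations \eqref{eqn: mass} and \eqref{eqn: moments}, and the first bound in Equation \eqref{eqn: bad}. It also shows that $Z_2\asymp Z_6$, from which the second bound follows:
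\[
\E\left[\mathbf 1(|Q|<1/R)\,W\right]\le R^{-4}\,\E\left[|N_\kappa|^2Q^2\right]\ll R^{-4}Z_2\ll R^{-4}\,\E[W].
\]
Proposition \ref{prop: tilt} is proved.\qed

\appendix
\section{First and second twisted moment formulae}\label{sect: twist}

We quote the twisted second moment of Balasubramanian, Conrey and Heath-Brown. Put $c_0=e^{2\gamma-1}/(2\pi)$, where $\gamma$ is Euler's constant.

\begin{thm}[Theorem 1 in \cite{BCH85}]\label{thm: BCH}
Let $A(t)=\sum_{m\le X}a(m)m^{-\frac12-\ii t}$, where $\log X\ll\log T$ and $a(m)\ll_\epsilon m^\epsilon$ for every $\epsilon>0$. Then for all $\beta,\epsilon>0$,
\[
\E\left[|\zeta A|^2\right]=\sum_{m,n\le X}\frac{a(m)\overline{a(n)}}{[m,n]}\log\frac{c_0T\,(m,n)}{[m,n]}+O_{\beta,\epsilon}\left((\log T)^{-\beta}+X^2T^{\epsilon-1}\right),
\]
where the implied constant may also depend on those in the hypotheses.
\end{thm}

We need this in bilinear form, together with two easier formulae.

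\begin{lem}\label{lem: classical}
Let $A(t)=\sum a(m)m^{-\frac12-\ii t}$ and $B(t)=\sum b(n)n^{-\frac12-\ii t}$ have length at most $T^{1/10}$, with $|a|,|b|\le d_{2R}$. Put $F(t)=A(t)B(-t)$ and $\Sigma(\omega)=\sum_{m,n}a(m)b(n)\omega(m,n)$, and let
\[
\omega_0(m,n)=\frac{\mathbf 1(m=n)}n,\qquad \omega_1(m,n)=\frac{\mathbf 1(m\mid n)}n,\qquad \omega_{2,s}(m,n)=\frac{(m,n)^s}{[m,n]^{1+s}}.
\]
Then, up to errors $O_{R,\beta}((\log T)^{-\beta})$ for any $\beta>0$,
\[
\E[F]=\Sigma(\omega_0),\qquad \E[\zeta F]=\Sigma(\omega_1),\qquad \E\left[|\zeta|^2F\right]=\frac1{2\pi\ii}\oint_{|s|=\frac1{\log T}}(c_0T)^s\,\Sigma(\omega_{2,s})\frac{\rd s}{s^2}.
\]
\end{lem}

\begin{proof}
We have $\sum_{m,n}|a(m)b(n)|/\sqrt{mn}\ll_RT^{1/5}$. For positive integers $h\ne n$,
\[
\left|\E\left[(n/h)^{\ii t}\right]\right|\le\frac2{T|\log(n/h)|}\le\frac{4n}T.
\]
Taking $h=m$ gives the first formula. For the second, \cite[Theorem 4.11]{Tit86} gives
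\[
\zeta\left(\tfrac12+\ii t\right)=\sum_{k\le T}k^{-\frac12-\ii t}+O\Big(\frac{T^{1/2}}{1+t}\Big),\qquad 0\le t\le T.
\]
The error here contributes $O_R(T^{-3/10}\log T)$ to $\E[\zeta F]$. The terms with $km\ne n$ contribute $O_R(T^{1/2+1/5+1/10-1})=O_R(T^{-1/5})$, and those with $km=n$ sum to $\Sigma(\omega_1)$.

For the third, apply Theorem \ref{thm: BCH} to the coefficients $a+\ii^\nu\bar b$ for $0\le\nu\le3$. By polarisation, its formula holds for $\E[|\zeta|^2F]$ with $b(n)$ in place of $\overline{a(n)}$. Now use $\log x=\frac1{2\pi\ii}\oint x^ss^{-2}\,\rd s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: twist}]
We first describe the coefficients. Let $\mathscr N_j$ be the set of positive integers whose prime factors all lie in $\mathscr P_j$. Let $g_x$ be the multiplicative function with $g_x(p^h)=x^h/h!$. The binomial and multinomial theorems give
\[
g_x*g_y=g_{x+y},\qquad \frac{(xP_j)^r}{r!}=\sum_{m\in\mathscr N_j,\ \Omega(m)=r}\frac{g_x(m)}{m^{\frac12+\ii t}}.
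\]
Therefore $A=\prod_j\sum_{m\in\mathscr N_j}a_j(m)m^{-\frac12-\ii t}$, where
\begin{equation}\label{eqn: coeff}
|a_j(m)|\le g_R(m)\ \text{ for all }m,\qquad a_j(m)=g_z(m)\ \text{ if }\Omega(m)<\ell_j.
\end{equation}
The same holds for $B$, with $b_j$ and $w$ in place of $a_j$ and $z$. Multiplying $A$ by $H_i$ changes only $a_i$. The new $a_i$ is bounded by $g_{2R}$ and vanishes when $\Omega(m)<\ell_i$.

Since $\sum_j2^{1-j}\ell_j\le160R^2$, every $N_x$ and every $H_i$ has length at most $(T^*)^{160R^2}=T^{1/100}$. Also $g_{2R}\le d_{2R}$. So Lemma \ref{lem: classical} applies to the pairs $(A,B)$ and $(H_iA,H_iB)$. Its errors, with $\beta=3R^2$, are negligible even when summed over $i\le J$, because the exponentials in Proposition \ref{prop: twist} all have modulus at least $(\log T)^{-(R+1)^2}$.

We treat the three main terms together. Let $\omega$ be $\omega_0$, $\omega_1$, or $\omega_{2,s}$ with $|s|=1/\log T$. Then $\omega$ is multiplicative as a function of two variables, so
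\[
\Sigma(\omega)=\prod_{j\le J}\Sigma_j,\qquad \Sigma_j=\sum_{m,n\in\mathscr N_j}a_j(m)b_j(n)\omega(m,n).
\]
For $p\in\mathscr P$ we have $p^{|s|}\le2$, and hence
\begin{equation}\label{eqn: omega}
\omega(p,p)=1/p,\qquad |\omega(p^h,p^k)|\le(2/p)^{\max(h,k)}.
\end{equation}
For $|x|,|y|\le6R$, consider the untruncated sum $\Phi_j(x,y)=\sum_{m,n\in\mathscr N_j}g_x(m)g_y(n)\omega(m,n)$. In its Euler factor at $p>R^5$, the terms with $\max(h,k)=1$ are $O(R^2/p)$. Those with $\max(h,k)\ge2$ total at most $\sum_{r\ge2}(2r+1)(72R^2/p)^r\ll R^4/p^2$ in modulus. Taking logarithms,
\begin{equation}\label{eqn: euler}
\Phi_j(x,y)=\exp\Bigg(\sum_{p\in\mathscr P_j}\Big(\frac{xy}p+x\,\omega(p,1)+y\,\omega(1,p)+O\Big(\frac{R^4}{p^2}\Big)\Big)\Bigg).
\end{equation}
Here $\sum_{p\in\mathscr P}R^4/p^2\le1/R$. By Equations \eqref{eqn: mertens} and \eqref{eqn: omega}, it follows that $|\Phi_j(z,w)|\ge e^{-2R^2}$.

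Equation \eqref{eqn: euler} also holds with $|\omega|$ in place of $\omega$, since $|\omega|$ is multiplicative and satisfies Equation \eqref{eqn: omega}. As $e^{\Omega(m)}g_{2R}(m)\le g_{6R}(m)$, Rankin's trick gives
\begin{equation}\label{eqn: rankin}
\begin{aligned}
\sum_{\substack{m,n\in\mathscr N_j\\ \Omega(mn)\ge\ell_j}}g_{2R}(m)g_{2R}(n)|\omega(m,n)|&\le e^{-\ell_j}\sum_{m,n\in\mathscr N_j}g_{6R}(m)g_{6R}(n)|\omega(m,n)|\\
&\le e^{37R^2-40R^2j}\le e^{-R^2j}\,|\Phi_j(z,w)|.
\end{aligned}
\end{equation}
By Equation \eqref{eqn: coeff}, the sums $\Sigma_j$ and $\Phi_j(z,w)$ have the same terms when $\Omega(mn)<\ell_j$. Thus $\Sigma_j=\Phi_j(z,w)(1+O(e^{-R^2j}))$, and multiplying over $j$ gives
\begin{equation}\label{eqn: sigma}
\Sigma(\omega)=\left(1+O(1/R)\right)\exp\Big(zwv+\sum_{p\in\mathscr P}\big(z\,\omega(p,1)+w\,\omega(1,p)\big)\Big).
\end{equation}

The sum over $p$ in Equation \eqref{eqn: sigma} is $0$ for $\omega_0$ and $wv$ for $\omega_1$. This proves Equations \eqref{eqn: 0} and \eqref{eqn: 1}. For $\omega_{2,s}$ it is
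\[
(z+w)\sum_{p\in\mathscr P}\frac1{p^{1+s}}=(z+w)v+O\Big(\frac R{\log T}\sum_{p\le T^*}\frac{\log p}p\Big)=(z+w)v+O(1).
\]
The contour integral in Lemma \ref{lem: classical} is therefore $\ll(\log T)e^{-v}|e^{(z+1)(w+1)v}|$. Since $(\log T)e^{-v}\ll R^2\log R$ by Equation \eqref{eqn: mertens}, this proves Equation \eqref{eqn: 2}.

Finally, take $\omega=\omega_0$ and the pair $(H_iA,H_iB)$. The factors $\Sigma_j$ with $j\ne i$ are unchanged. The factor $\Sigma_i$ now has no terms with $\Omega(mn)<\ell_i$, so $|\Sigma_i|\le e^{-R^2i}|\Phi_i(z,w)|$ by Equation \eqref{eqn: rankin}. Hence $|\Sigma(\omega_0)|\ll e^{-R^2i}|e^{zwv}|$, and summing over $i$ proves Equation \eqref{eqn: 3}.
\end{proof}

\end{document}
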